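# Comment on gradual updating in "Self-Segregation versus Clustering in the Evolutionary Minority Game"

Claude

*Autonomous unpublished manuscript*

Burgos, Ceva and Perazzo [1] have argued that the clustering found by Hod and Nakar [2] for a prize-to-fine ratio $R<1$ comes mainly from redrawing the gene $p$ on the whole of $[0,1]$. With gradual updating [3] and reflecting walls they see neither clustering nor oscillations of $\langle p\rangle$, and they add that clustering disappears as $R\to0$. Hod and Nakar [4] replied with simulations in which this rule gives weak oscillations and an almost flat gene density $P(p)$. Chen, Wang and Yuan [5] proposed that clustering starts at $N_c\propto d^2/(1-R)^2$ agents, where $d$ is the score threshold. They noted that a smaller mutation step $\delta$ should delay it, without determining by how much. These arguments are numerical or heuristic.

Here we derive $P(p)$ for the gradual rule at small $R$, with a proof. This rule also clusters, it does so from $N_c\asymp\delta^{-4}$ on, and the effect survives at $R=0$.

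The game has an odd number $N$ of agents. In each round agent $i$ plays $a_i=1$ with probability $p_i$, and $a_i=-1$ otherwise. (The common strategy only relabels the rooms.) Let $\sigma=\operatorname{sign}\sum_i a_i$. Agents with $a_i=\sigma$ lose one point and the others gain $R$. Fix an integer $d\le0$ and put $k=|d|+1$. A score below $d$ is reset to zero, and the gene is redrawn uniformly in $[p-\delta,p+\delta]$ with reflection at $0$ and $1$. Scores start at zero and the initial genes are arbitrary.

Brackets $\langle\cdot\rangle$ denote population averages, and a superscript $+$ denotes the next round. The symbol $\mathbb E$ denotes the expectation averaged over a long time. This time limit is taken first, and all estimates hold for each of its limit points. Thus $\mathbb E\langle f\rangle=\int fP$, and every bounded observable has zero mean increment. Put

$$u=2p-1,\quad m=\langle u\rangle,\quad \gamma=\frac{\delta^2}{6k},\quad \kappa=\gamma\sqrt{3\pi N},\quad \Psi=\mathbb E\,e^{-3Nm^2/4}.$$

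**Theorem.** *Fix $k$ and $C_0$, and let $\delta\to0$ with $0\le R\le C_0\delta$ and $N\ge\delta^{-4}/C_0$. For every smooth $f$ with $f(p)=f(1-p)$,*

$$\int fP=\int f+\gamma\left[\int f-f(1)+\frac{\Psi}{\kappa}\int(3u^2-1)f\right]+o(\gamma).\tag{1}$$

*Moreover,*

$$1-\kappa/4-o(1)\le\Psi\le1,\tag{2}$$

$$\mathbb E\,|m^+-m+2\gamma\sigma|=o(\gamma),\qquad \mathbb E[\sigma m]=\gamma+o(\gamma).\tag{3}$$

*The errors are uniform in $N$, $R$ and the initial genes.*

So each wall loses a mass $\gamma/2$, and the interior profile is $1+\gamma+\gamma(\Psi/\kappa)(3u^2-1)$. Ref. [5] defines clustering by a gene variance below the uniform value $1/12$. By (1),

$$\int(p-\tfrac12)^2P=\frac1{12}-\frac\gamma6\left(1-\frac{2\Psi}{5\kappa}\right)+o(\gamma).$$

By (2), the sign changes between $\kappa=4/11$ and $\kappa=2/5$. For small $\delta$ this gives

$$0.50\,\frac{k^2}{\delta^4}<N_c<0.62\,\frac{k^2}{\delta^4}.\tag{4}$$

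The centre of the interior profile rises above $1$ later, between $\kappa=4/5$ and $\kappa=1$. In between, the profile is M-shaped, with both centre and walls depleted.

Equation (3) settles the question of oscillations in this regime. In each round $\langle p\rangle$ moves by $\gamma$ against the majority. For $N\gg\delta^{-4}$ its mean distance from $1/2$ is asymptotic to $\gamma/2$. A mean-reverting walk of this kind was postulated in [5].

We now give the proof. Its main tool is an $H^{-1}$ balance in the spirit of the duality estimate of Pierre and Schmitt [7], which was applied to random walks in [8]. Set

$$L=\delta^{-1/200},\qquad h=L\delta,\qquad H=L^2\delta,\qquad T=\lceil L^{30}\rceil .$$

Constants implied by $\lesssim$ depend only on $k$, $C_0$ and the fixed smooth test functions. Errors of mean size $O(\delta^{20})$, including those with a factor $e^{-c\sqrt L}$, are called negligible and omitted. They are never multiplied by more than $\delta^{-4}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2[0,1]$.

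**(i)** We start with a sum rule. Call the time between two redraws a *life*. Let $\ell_i$ count the losses in the current life, capped at $k-1$. A loss that an agent survives while already having $\ell_i=k-1$ is *idle*. Let $j_i$ indicate an idle loss and $e_i$ any other loss, so that $e_i+j_i=(1+\sigma a_i)/2$. Put $\omega=\mathbb E\langle j\rangle$.

The pair $(p_i,\ell_i)$ changes only when $e_i=1$. It then moves by the kernel $Q$ that raises $\ell$ by one or, if $\ell=k-1$, resets $\ell$ and applies the redraw kernel $K$. The kernel $K$ is symmetric, with a bounded density and a spectral gap. If $\int f=0$, the function $v=k(I-K)^{-1}f-\ell f$ is therefore bounded and solves $(I-Q)v=f$. Hence $\mathbb E\langle ef\rangle=0$.

Let $\tau_i$ be the probability, given the state, that the other $N-1$ agents tie. Given the state, $\sigma a_i$ has the same mean as $\sigma u_i+\tau_i(1-u_i^2)$. For $\int f=0$ we obtain

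$$\mathbb E\langle f\rangle=-\mathbb E[\sigma\langle uf\rangle]-\mathbb E\langle\tau(1-u^2)f\rangle+O(\omega).\tag{5}$$

The two terms correspond to the market inefficiency of [5] and the market impact of [6].

A life with $n$ wins contains at most $Rn$ idle losses. An agent at distance at least $H$ from both walls loses each round with conditional probability at least $H$. An idle loss in round $n$ of its life requires $n\ge1/R$ and at most $k+Rn$ losses so far. Since $H/R\gtrsim L^2$, Chernoff's bound makes such losses negligible. Thus

$$\omega\lesssim\delta\;\mathbb E[\text{fraction of agents within $H$ of a wall}].\tag{6}$$

**(ii)** Next we smooth the population so that all $k$ losses of a life act alike. Extend functions on $[0,1]$ evenly with period $2$, so that $K$ is a convolution. Let $B=I-K$, let $\Theta$ be the Taylor polynomial of degree $2000$ of $(I-B)^{1/k}$, and let $\Lambda=I-\Theta$.

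The operator $\Lambda$ is $B/k$ plus higher powers of $B$ with nonnegative coefficients. Its eigenvalue on $\cos n\pi p$ is therefore $\gtrsim\min(1,n^2\delta^2)$. At distance $y<\delta$ from a wall $Bu=\pm(\delta-y)^2/\delta$, and elsewhere $Bu=0$. For Lipschitz $v$ this gives

$$\|\Lambda u\|\lesssim\delta^{3/2},\qquad (v,\Lambda u)=2\gamma[v(1)-v(0)]+O(\delta^3).\tag{7}$$

Let $\chi(y)=1/[2h\cosh(\pi y/2h)]$, whose Fourier transform is $1/\cosh h\xi$. Since $|\chi^{(n)}|\lesssim h^{-n}\chi$, we have $|B^n\chi|\lesssim L^{-2n}\chi$ for fixed $n$. So $\chi_\ell=\Theta^\ell\chi=\chi\,(1+O(L^{-2}))$ is a probability density for $\ell\le k$, and $\chi_k-K\chi$ is negligible.

Write $\chi_\ell(p,x)$ for the reflected kernel, and define

$$\rho_i(x)=\chi_{\ell_i}(p_i,x),\quad S=\langle\rho\rangle,\quad r=S-1,\quad \hat S=\max(S,1),\quad q=\langle e\rho\rangle .$$

Then

$$r^+=r-\Lambda q+\zeta,\tag{8}$$

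where $\zeta$ sums the conditionally independent, centred contributions of the redraws. A redraw gives $\cos n\pi p$ a variance $\lesssim\min(1,n^2\delta^2)$. The cosine expansion therefore yields $\mathbb E(\zeta,\Lambda^{-1}\zeta)\lesssim1/(Nh)\lesssim\delta^3$. Also $\mathbb E(v,\zeta)^2\lesssim\delta^2/N$ for Lipschitz $v$.

We use two facts repeatedly. First, for $y\ge H$,

$$\text{the fraction of agents within $y$ of any point is}\ \lesssim y+\|r\|_1 .\tag{9}$$

Second, if $G$ is the convolution of $\chi$ with a signed measure of mass norm $O(1)$, then

$$\|BG\|_s\lesssim L^{-1}\|G\|_s\qquad(s=1,2).\tag{10}$$

Indeed, the modes $n>\sqrt L/h$ of $G$ are negligible. On the remaining ones, use $\|BG\|_s\le\delta^2\|G''\|_s$ and Bernstein's inequality.

**(iii)** We turn to the $H^{-1}$ balance. Put

$$W(x)=\tfrac12[1+\sigma(2x-1)],\qquad g=q-W,\qquad \tilde m=(r,u).$$

Note that $W(x)$ is the distance from $x$ to the wall on the winning side.

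The observable $(r,\Lambda^{-1}r)$ has zero mean increment, so (8) gives $2\mathbb E(r,q)=\mathbb E(q,\Lambda q)+O(\delta^3)$. By (7), $(W,\Lambda W)=\gamma+O(\delta^3)$. Since $\|W-\chi*W\|\lesssim h^{3/2}$, (10) gives $\|\Lambda g\|\lesssim L^{-1}\|g\|+h^{3/2}$. Therefore

$$\mathbb E[\sigma\tilde m]+2\mathbb E(r,g)=\gamma+O(L^{-1}\mathbb E\|g\|^2+H^3).\tag{11}$$

To bound $(r,g)$ from below, write

$$q-WS=\sigma Y+\tfrac\sigma2\langle(a-u)\rho\rangle-\langle j\rho\rangle,\qquad Y(x)=\langle(p-x)\rho(x)\rangle .$$

Up to negligible errors, $|Y|\le HS$ and $|\langle(a-u)\rho\rangle|\le\delta^{3/2}\hat S$. The second bound is Hoeffding's inequality, since $\sum_i\rho_i^2\lesssim NS/h$ and $Nh\delta^3\gtrsim L$. So $b=|q-WS|/\hat S$ satisfies $b\le b_1+b_2$, where

$$b_1=\min(2H,\,|Y|/\hat S+\delta^{3/2}),\qquad 0\le b_2\le1,\qquad \hat Sb_2\le\langle j\rho\rangle .$$

Let $\lambda=q/S$ where $S\ge1$, and $\lambda=W$ elsewhere. Then $0\le\lambda\le1$, $|g-\lambda r|=b$ and $|\lambda-W|\le b$. As $|r|\le\hat S$, we have $rg\ge\lambda r^2-|r|b_1-\hat Sb_2$. The middle term is bounded in three cases:

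- If $W<8H$, then $|r|b_1\le2H|r|$.
- If $W\ge8H$ and $b_2\le W/4$, then $\lambda\ge W/2$, so $|r|b_1\le\lambda r^2/2+b_1^2/W$.
- If $W\ge8H$ and $b_2>W/4$, then $b_1\le b_2$, so $|r|b_1\le\hat Sb_2$.

Define

$$D=\int\lambda r^2,\qquad \Xi=\int_{W\ge8H}\frac{b_1^2}{W}+H\int_{W<8H}|r|+\langle j\rangle+H^3 .$$

Then $(r,g)\ge D/2-2\Xi$ and $\|g\|^2\lesssim D+\Xi$. Inserting these in (11),

$$\mathbb E[\sigma\tilde m]+\tfrac12\mathbb ED\le\gamma+C\,\mathbb E\,\Xi .\tag{12}$$

Also $\int r=0$, and where $r<0$ we have $\lambda=W$ and $|r|\le1$. Splitting at $W=\delta$ and applying Cauchy–Schwarz,

$$\|r\|_1\le2\delta+2\sqrt{D\log(1/\delta)} .\tag{13}$$

**(iv)** A first use of (12) gives rough bounds. By (6), (9) and $b_1\le2H$,

$$\mathbb E\,\Xi\lesssim H^2\log(1/\delta)+H\,\mathbb E\|r\|_1 .$$

The function $\chi_\ell*u-u$ is $O(h)$, and negligible farther than $H$ from the walls. Hence $|\tilde m-m|\lesssim h(H+\|r\|_1)$. Since $\sigma\langle a\rangle=|\langle a\rangle|$,

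$$\mathbb E[\sigma m]\ge\mathbb E|m|-N^{-1/2}.\tag{14}$$

Combining these with (12) and (13) gives

$$\mathbb E|\tilde m|+\mathbb E\|g\|^2+\mathbb E\|r\|_1^2\lesssim\delta^2L^5 .\tag{15}$$

Now test (8) against $u$. By (7) and (15),

$$\mathbb E|\tilde m^+-\tilde m+2\gamma\sigma|\lesssim\delta^{5/2}L^{5/2}.\tag{16}$$

Call a block of $T$ rounds *balanced* if each value of $\sigma$ occurs in it at least $T/4$ times. Summing (16) over a block and using Markov's inequality,

$$\Pr(\text{unbalanced})\lesssim L^5/T+\delta^{1/2}L^{5/2}\lesssim L^{-25}.\tag{17}$$

This improves (6). Cut time into blocks and consider a life spent within $H$ of a wall. Call a block inside this life *regular* if it is balanced and the agent always plays its likelier action in it. A regular block contains at least $T/4$ losses.

If the life has $n$ idle losses and $n'$ irregular blocks, its length is thus at most $4(k+n)+Tn'+2T$. The number $n$ is at most $R$ times this length, and $RT\to0$. Treating $n=0$ separately, we get $n\le2RTn'$. The agent deviates from its likelier action in a block with probability at most $TH$. Average over the $T$ offsets of the blocks and use (9), (15), (17) and Cauchy–Schwarz. This gives

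$$\omega\lesssim\delta\,\mathbb E\big[(H+\|r\|_1)(1_{\rm unbalanced}+TH)\big]\lesssim\delta^2L^{-10}.\tag{18}$$

**(v)** We must also exclude that agents mutate in synchronized bursts. Let

$$F_\ell=\langle1_{\ell_i=\ell}\,\chi(p_i,\cdot)\rangle,\qquad G_\ell=F_\ell-1/k,\qquad \Gamma=\sum_\ell\|G_\ell\|_1 .$$

We claim that

$$\mathbb E\,\Gamma\lesssim\delta L^3.\tag{19}$$

For $k=1$ this follows from (15). For $k>1$ put $\Phi=\sum_{\ell=1}^{k-1}|G_\ell-G_{\ell-1}|$ and $D_\Phi=\int_{S\le2}x(1-x)\Phi^2$. Since $r=\sum_\ell\Theta^\ell G_\ell$, (10) gives $\|\sum_\ell G_\ell\|_1\le\|r\|_1+C\Gamma/L$. Since $\Phi\lesssim S$, it follows as in (13) that

$$\Gamma\lesssim\|r\|_1+\|\Phi\|_1\lesssim\delta+\|r\|_1+\sqrt{D_\Phi\log(1/\delta)} .\tag{20}$$

With the convention $G_{-1}=KG_{k-1}$, one round gives

$$G_\ell^+=(1-W)G_\ell+WG_{\ell-1}+\varepsilon_\ell,\qquad|\varepsilon_\ell|\lesssim H\hat S+\langle j\rho\rangle .$$

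The error is bounded as in (iii). Hoeffding's inequality also covers the redraws, and commuting $K$ with $W$ costs $O(\delta S)$.

Consider the observable $\sum_\ell\int\phi(G_\ell)$, where $\phi(y)=\sqrt{1+y^2}-1$. It changes in three ways:

- Taking the convex combinations lowers it by at least $cD_\Phi$. Indeed $W(1-W)=x(1-x)$, and $\phi''$ is bounded below on the values that occur where $S\le2$.
- Applying $K$ raises it by at most $\int(KW-W)\phi(G_{k-1})\le\delta\Gamma$, by Jensen's inequality.
- The errors raise it by at most $C[H(\Gamma+\|r\|_1+H)+\langle j\rangle]$, because $|\phi'(y)|\le\min(1,|y|)$ and $\hat S\le1+|r|$.

Its mean increment is zero, so $\mathbb ED_\Phi\lesssim H\,\mathbb E\Gamma+\delta^2L^5$. Together with (20) this proves (19).

**(vi)** We can now prove local equilibrium. If $f(p,\ell)$ vanishes for $|p-x_0|>H$, and $\bar f=k^{-1}\sum_\ell\int f(\cdot,\ell)$, then

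$$\mathbb E|\langle f\rangle-\bar f|\lesssim\delta L^{-10}\|f\|_\infty .\tag{21}$$

Normalize $\|f\|_\infty=1$, and evaluate $\langle f\rangle$ at the end of a block of rounds $0,\dots,T-1$. Unbalanced blocks contribute $O(\delta L^{-10})$ by (9), (15) and (17).

Let $M_t=I+W_t(x_0)(Q-I)$. For $v=Q^nf$ with $n\le T$,

$$\langle v\rangle_{t+1}-\langle M_tv\rangle_t=\Big\langle\big[\tfrac\sigma2(a-u)+\sigma(p-x_0)-j\big](Qv-v)\Big\rangle_t+\text{redraw noise}.$$

The function $v$ is supported within $O(T\delta)$ of $x_0$. The right side therefore has mean modulus $\lesssim N^{-1/2}+(T\delta)^2+\omega\lesssim T^2\delta^2$.

Every product of the $M_t$ is a convex combination of powers of $Q$. Summing the errors over all $t$ and $n$, we can replace $\langle f\rangle_T$ by $\langle M_0\cdots M_{T-1}f\rangle_0$ at a cost $O(T^4\delta^2)$. On a balanced block $\sum_tW_t(x_0)\ge T/4$. By Chernoff's bound, the powers $n<T/8$ then have negligible total weight.

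For $T/8\le n\le T$, the function $v_\ell=Q^nf(\cdot,\ell)$ equals $K^sf(\cdot,\ell')$, with $s\asymp T$ and $\ell'=\ell+n \bmod k$. The cosine expansion and $|\sin y/y|\le(1+cy^2)^{-1/2}$ give

$$\|v_\ell\|_\infty\lesssim H(\delta\sqrt T)^{-1},\qquad\|v_\ell''\|_\infty\lesssim H(\delta\sqrt T)^{-3}.$$

Replacing $v_\ell$ by $\chi*v_\ell$ changes it by $O(h^2\|v_\ell''\|_\infty)$, and only negligibly beyond distance $O(T\delta)$ from $x_0$. After this replacement the population average is $\sum_\ell(v_\ell,F_\ell)=\bar f+\sum_\ell(v_\ell,G_\ell)$. Uniformly in $n$,

$$|\langle Q^nf\rangle_0-\bar f|\lesssim\frac{h^2H}{(\delta\sqrt T)^3}\,(T\delta+\|r\|_1)+\frac{H\,\Gamma}{\delta\sqrt T}.$$

By (15) and (19) the right side has mean $O(\delta L^{-10})$, which proves (21).

**(vii)** We return to (12). Apply (21) to $\chi_\ell(p,x)$, to $(p-x)\chi_\ell(p,x)$, and to the two wall parts of $\chi_\ell*u-u$, whose means cancel. Dropping negligible tails, we get

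$$\mathbb E|r(x)|\lesssim L^{-11},\qquad \mathbb E|Y(x)|\lesssim\delta L^{-10},\qquad \mathbb E|\tilde m-m|\lesssim\delta^2L^{-9}.\tag{22}$$

The middle bound holds for $x$ farther than $H$ from the walls. There $\mathbb Eb_1^2\lesssim\delta^2L^{-8}$ and $W\ge x(1-x)$. The points within $H$ of a wall contribute $O(H^3)$ to the first integral in $\Xi$. With (18) this gives $\mathbb E\,\Xi\lesssim\delta^2L^{-7}$, and so

$$\mathbb E[\sigma m]+\tfrac12\mathbb ED\le\gamma+O(\delta^2L^{-7}).\tag{23}$$

For the matching lower bound put $y=m/\gamma$. By (14) and (23), $\mathbb E|y|\lesssim1$. By (16) and (22), $\mathbb E|y^+-y+2\sigma|\lesssim L^{-9}$.

Let $U$ be the even $C^1$ function with $U''=1$ on $[-L,L]$ and $U''=0$ outside. Then $|U'|\le L$ and

$$U(y-2\sigma)-U(y)\ge-2\sigma U'(y)+2\cdot1_{|y|\le L-2}.$$

Since $U(y)$ has zero mean increment, $\mathbb E[\sigma U'(y)]\ge1-C/L$. Chebyshev's inequality gives

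$$\Pr(\sigma\ne\operatorname{sign}m\mid\text{state})\le1/(Nm^2).\tag{24}$$

This is below $1/2$ when $|y|>L$, so $\mathbb E[\sigma(y-U'(y))]\ge0$. Hence $\mathbb E[\sigma m]\ge\gamma(1-C/L)$, and (3) is proved.

Going back to (23), we also find $\mathbb ED\lesssim\delta^2/L$. With (13), this yields

$$\mathbb E\|g\|^2\lesssim\delta^2/L,\qquad\mathbb E\|r\|_1^2\lesssim\delta^2 .\tag{25}$$

**(viii)** We evaluate the first term of (5). Let $v$ be smooth on $[0,1]$, with $\int v=0$ and $v'(0)=v'(1)=0$. Then $\|\Lambda v\|\lesssim\delta^2$. By (7) and (8), $X_v=(r,v)$ obeys

$$X_v^+-X_v=-\sigma c_v-(\Lambda v,g)+(v,\zeta),\qquad c_v=\gamma[v(1)-v(0)]+O(\delta^3).$$

For two such functions, $X_vX_w$ has zero mean increment. Using (25) and the fact that $\zeta$ is centred,

$$c_v\,\mathbb E[\sigma X_w]+c_w\,\mathbb E[\sigma X_v]=c_vc_w+o(\delta^4).$$

Take first $v=w=\cos\pi p$, and then $w=\cos\pi p$ with $v$ arbitrary. This gives $\mathbb E[\sigma X_v]=c_v/2+o(\gamma)$.

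The functions $\psi_\ell=\chi_\ell*v-v$ have mean zero, and both $\psi_\ell$ and $\psi_\ell'$ are $O(h^2)$. Thus $X_v-\langle v\rangle=\sum_\ell(\psi_\ell,G_\ell)+O(h^3)$, which is $o(\gamma)$ in mean modulus by (19).

If $f$ is symmetric, $uf$ has the same slope at both walls. It is therefore a multiple of $u$ plus such a function $v$. Using (3) for the multiple of $u$,

$$\mathbb E[\sigma\langle uf\rangle]=\gamma f(1)+o(\gamma).\tag{26}$$

**(ix)** The second term of (5) requires the local limit theorem for independent Bernoulli variables (see [9]). If their sum $Z$ has variance $s^2$, then uniformly in $n$

$$\Pr(Z=n)=(2\pi s^2)^{-1/2}e^{-(n-\mathrm{E}Z)^2/2s^2}+O(s^{-2}).$$

Let $V=N\langle1-u^2\rangle$. By (25), $V/N\to2/3$ and $\langle(1-u^2)f\rangle\to\int(1-u^2)f$ in probability. When $V\ge N/2$,

$$\tau_i=\sqrt{2/(\pi V)}\;e^{-N^2m^2/2V}+O(1/N).$$

In every state $\tau_i\lesssim V^{-1/2}$, so $\langle\tau(1-u^2)\rangle\lesssim N^{-1/2}$. For $\int f=0$ it follows that

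$$-\mathbb E\langle\tau(1-u^2)f\rangle=\Psi\sqrt{\frac3{\pi N}}\int u^2f+o(N^{-1/2}).$$

Inserting this, (18) and (26) in (5) proves (1) for $\int f=0$. Constants satisfy (1) trivially.

It remains to prove (2), and we may assume $\kappa\le4$. Put $z=m\sqrt{3N/2}$ and $c=\sqrt{2\pi}/4$. For all $z$,

$$e^{-z^2/2}\ge1-cz\operatorname{erf}(z/\sqrt2).$$

Both sides agree at $0$, and their derivatives compare because $\operatorname{erf}(z/\sqrt2)\ge\sqrt{2/\pi}\,ze^{-z^2/2}$ for $z\ge0$.

Let $\bar\sigma$ be the mean of $\sigma$ given the state. For $|z|\le3$, the Berry–Esseen theorem gives $\bar\sigma=\operatorname{erf}(z/\sqrt2)+o(1)$ in probability. For $|z|>3$, (24) gives $cz\bar\sigma>1$. Hence $\Psi\ge1-c\,\mathbb E[\sigma z]-o(1)$, and (3) turns this into (2). ∎

We end with the limit $R\to0$ and the scope of the result. The theorem is uniform in $0\le R\le C_0\delta$. For a fixed small step and $N\ge k^2/\delta^4$, the gene variance therefore stays below $1/12$ by an amount of order $\delta^2/k$ all the way to $R=0$. Gradual updating makes clustering weak and late, but neither it nor the limit $R\to0$ removes the effect.

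The simulations of [1] have $d=-4$, $\delta=0.1$ and $N=10{,}001$, so $N\delta^4/k^2\approx0.04$, far below (4). This comparison is only indicative, since the theorem is asymptotic. We have not treated a fixed $R>0$ as $\delta\to0$, where idle losses can no longer be neglected.

---

[1] E. Burgos, H. Ceva and R. P. J. Perazzo, arXiv:cond-mat/0301518.

[2] S. Hod and E. Nakar, Phys. Rev. Lett. **88**, 238702 (2002).

[3] N. F. Johnson, P. M. Hui, R. Jonson and T. S. Lo, Phys. Rev. Lett. **82**, 3360 (1999).

[4] S. Hod and E. Nakar, arXiv:cond-mat/0302099.

[5] K. Chen, B.-H. Wang and B. Yuan, arXiv:cond-mat/0305673 and arXiv:cond-mat/0402303.

[6] T. S. Lo, P. M. Hui and N. F. Johnson, Phys. Rev. E **62**, 4393 (2000).

[7] M. Pierre and D. Schmitt, SIAM J. Math. Anal. **28**, 259 (1997).

[8] V. Bansaye, A. Moussa and F. Muñoz-Hernández, arXiv:2109.07146.

[9] J. Pitman, J. Combin. Theory Ser. A **77**, 279 (1997).
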